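\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weyl law and completeness\\ for nonlinear eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quadratic family $L(\lambda)=-\triangle+(P(x)-\lambda)^2$ in $L^2(\R^d)$, for a positive-elliptic polynomial $P$ of degree $m\geq2$. Helffer, Robert and Wang conjectured that it has an eigenvalue whatever the dimension. We prove this, and we describe the spectrum for all $d$ and $P$: the eigenvalues concentrate along the two rays $\arg\lambda=\pm\frac{m\pi}{2(m+1)}$, they obey a Weyl law, and the generalized eigenfunctions are complete. We also prove the conjecture of Aboud and Robert on the coefficients of the semiclassical trace formula in odd dimension.
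\end{abstract}

\section{Introduction}

Let $P=P_m+\dots+P_0$ be a real polynomial on $\R^d$ of degree $m\geq 2$, with $P_l$ homogeneous of degree $l$. We assume throughout that $P$ is positive-elliptic, that is, $P_m>0$ outside the origin. We consider the operators
\begin{equation}
L(\lambda)=-\triangle+(P(x)-\lambda)^2,\qquad\lambda\in\C .
\end{equation}
We call $\lambda$ an eigenvalue if $L(\lambda)u=0$ for some $u\neq0$ in $\mathcal S(\R^d)$. Such eigenvalues are used to disprove analytic hypoellipticity for sums of squares of vector fields \cite{CHL,HRW}. Their existence is delicate: for $d=1$ and $P=x^m$, adding the lower order term $mx^{m-1}$ to $L(\lambda)$ removes all of them (see \cite{AR}).

Write $\Sp[L]$ for the eigenvalues, repeated according to multiplicity, and put
$$
N(R)=\#\{\lambda\in\Sp[L],\ |\lambda|\leq R\},\qquad \rho=\frac{d(m+1)}m,\qquad\alpha=\frac{m\pi}{2(m+1)} .
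$$
For $d=1$, Pham The Lai and Robert proved existence and completeness \cite{PR}. For $d=1$ and $P=x^m$, Christ and Yu located the eigenvalues by O.D.E.\ methods (see \cite{Ch,Yu} and the survey in \cite[\S3]{AJMR}). Chanillo, Helffer and Laptev \cite{CHL} obtained existence for $d=2,3$ and large $m$ from Lidskii's theorem. Helffer, Robert and Wang \cite{HRW} obtained it for all even $d$ and conjectured it for all $d$. For even $d$, Robert \cite{Ro} showed that $N(R)$ is of order $R^\rho$.

The closest work to ours is that of Aboud and Robert \cite{AR}. They prove existence for $d=3$, and for $d=5,7$ under extra hypotheses on $P$, such as convexity when $d=7$. Their lower bounds for $N(R)$ in these dimensions are smaller than $R^\rho$ by a power of $R$. To our knowledge existence has remained open for general $P$ in odd dimension $d\geq5$. The same holds, for $d\geq2$, for the questions of completeness and localization raised in \cite{Ro,AR}. Our main result answers all three.

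\begin{theorem}\label{main}
Let $d\geq1$ and let $P$ be positive-elliptic of degree $m\geq2$.
\begin{enumerate}
\item[(i)] There is $C>0$ such that $\bigl||\arg\lambda|-\alpha\bigr|\leq C|\lambda|^{-1/m}$ for all $\lambda\in\Sp[L]$.
\item[(ii)] As $R\to+\infty$,
$$
N(R)\sim 2c_PR^{\rho},\qquad c_P=(2\pi)^{-d}\operatorname{vol}\{(x,\xi)\in\R^{2d},\ P_m(x)+|\xi|\leq1\}.
$$
In particular there are infinitely many eigenvalues.
\item[(iii)] The generalized eigenfunctions of the eigenvalues with $\Im\lambda>0$ span a dense subspace of $L^2(\R^d)$. The root vectors of the linearization $\cA_L$, defined in Section~2, are complete as well.
\end{enumerate}
\end{theorem}

The parity of $d$ plays no role here, and the assumption of even dimension can be dropped from the statement on non analytic hypoellipticity in \cite[Corollary 1.2]{HRW}. We do not obtain a remainder estimate in (ii).

The method of \cite{HRW,AR} rests on an expansion for the eigenvalues of $\hat L(z)=-h^2\triangle+(P-z)^2$ as $h\searrow0$,
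\begin{equation}\label{exp}
\sum_{\lambda\in\Sp[\hat L]}f(\lambda)\asymp\sum_{j\geq0}C^{(d)}_{2j}(f)h^{2j-d}.
\end{equation}
For odd $d$, it is shown in \cite{AR} that $C_{2j}^{(d)}$ vanishes when $d\geq4j+1$. It is conjectured there, and proved for $j=1$, that it does not vanish when $d=4j-1$ or $d=4j-3$. We prove this conjecture too.

\begin{theorem}\label{coef}
Let $j\geq1$ and $d\in\{4j-1,4j-3\}$. Let $f(\lambda)=(\lambda+t)^{-k}$, where $t>-\min P$ and $k>\rho$ is an integer. Then $(-1)^jC^{(d)}_{2j}(f)>0$.
\end{theorem}

Theorem \ref{main} does not use \eqref{exp}. Its proof exploits the \emph{positive} real axis, where $L(\lambda)$ is self-adjoint but not semiclassically elliptic. A complex deformation of $\R^d$ transports positivity from this axis to the sector $|\arg\lambda|<\alpha$, and leads to (i). The logarithm of a determinant is then asymptotically harmonic off two rays. It is therefore determined by its values on the real axis, which we can compute; this gives (ii). Undoing the deformation costs only $\exp(C|\lambda|^{(m+1)/m})$ in any dimension, and this gives (iii).

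The tools are classical. Complex dilations and distortions come from the theory of resonances \cite{AC,Hu}. Zeros of determinants are counted through subharmonic estimates in \cite{HS}, for instance, and a normal family argument for traces appears in \cite[\S4]{Ro}. The Phragm\'en--Lindel\"of approach to completeness is due to Keldysh (see \cite{Ma,PR}), and completeness of half of the eigenfunctions goes back to Krein and Langer (see \cite{Ma}). Section~7 uses the ``worldline'' expansion of heat traces familiar to physicists \cite{Sc}.

\section{Nonlinear eigenvalue problems}

We first list the standard facts that we need. Write $L(\lambda)=L_0+\lambda L_1+\lambda^2$, with $L_0=-\triangle+P^2$ and $L_1=-2P$. Let $\cB=\{u\in H^1,\ \la x\ra^mu\in L^2\}$ be the form domain of $L_0$, and let $\|\cdot\|$ be the $L^2$ norm. The linearization is
$$
\cA_L=\begin{pmatrix}0&1\\-L_0&-L_1\end{pmatrix}\quad\text{in }\cB\times L^2,\qquad D(\cA_L)=D(L_0)\times\cB .
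$$
The following can be found in \cite{Ma,PR} and \cite[\S2]{AR}. The inverse $L(\lambda)^{-1}$ is meromorphic in $\C$. Its poles are the eigenvalues of $L$, and also those of $\cA_L$; multiplicity means algebraic multiplicity for $\cA_L$. The generalized eigenfunctions are the first components of the root vectors of $\cA_L$, and they lie in $\mathcal S(\R^d)$. The coefficients of the principal part of $L(\lambda)^{-1}f$ at a pole are generalized eigenfunctions for that pole.

We have $L(\lambda)^*=L(\bar\lambda)$, and $L(\lambda)>0$ for real $\lambda$. So $\Sp[L]$ is symmetric with respect to $\R$ and does not meet $\R$. Taking the real part of $\la L(\lambda)u,u\ra$ gives
\begin{equation}\label{apriori}
\|u\|_{\cB}^2\leq C\bigl((1+|\lambda|)^2\|u\|^2+\|L(\lambda)u\|\,\|u\|\bigr).
\end{equation}

If $K$ is in the Schatten class $\mathcal C^p$, $p$ an integer, its regularized determinant satisfies \cite[XI.9]{DS}
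\begin{equation}\label{detb}
|{\det}_p(1-K)|\,\bigl(1+\|(1-K)^{-1}\|\bigr)\leq\exp\bigl(C_p(1+\|K\|_p^p)\bigr).
\end{equation}
If $K(z)$ is holomorphic, the order of a zero of $\det_p(1-K(z))$ is the multiplicity of this point as an eigenvalue of the family $1-K(z)$. This multiplicity is unchanged by invertible holomorphic factors \cite{GS}.

Let $X$ be the standard Brownian bridge on $[0,1]$ in $\R^d$, minus its mean value. It is a centered stationary Gaussian process on $\R/\mathbb Z$, whose components are independent with covariance
$$
G(v)=\sum_{l\neq0}\frac{e^{2i\pi lv}}{(2\pi l)^2}=\frac1{12}-\frac{v(1-v)}2,\qquad 0\leq v\leq1.
$$
A bar over a function of $v$ denotes its mean over $[0,1]$. For a polynomial $V\geq0$ tending to infinity, the Feynman--Kac formula \cite{Si} and Jensen's inequality give
\begin{equation}\label{FK}
(4\pi sh^2)^{d/2}\Tr e^{-s(-h^2\triangle+V)}=\int\E\exp\Bigl(-s\,\ov{V(x+h\sqrt{2s}\,X)}\Bigr)dx\leq\int e^{-sV}dx .
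\end{equation}

Finally, for $r\geq1$ we put $\varepsilon=r^{-1/m}$ and $h=r^{-(m+1)/m}$, so that $h^{-d}=r^\rho$. By the scaling $x=r^{1/m}y$, the operator $L(rz)$ is unitarily equivalent to $r^2L_r(z)$, where
$$
L_r(z)=-h^2\triangle+(P^\varepsilon(y)-z)^2,\qquad P^\varepsilon=P_m+\varepsilon P_{m-1}+\dots+\varepsilon^mP_0 .
$$

\section{Semiclassical resolvent estimates}

Let $\cG$ be the space of products of $e^{-|x|^2}$ by polynomials. It is dense in $\mathcal S(\R^d)$ and stable under $L_0$ and $L_1$. Part (a) below is Theorem \ref{main}(i).

\begin{proposition}\label{res}
(a) There is $C_0$ such that $L(\lambda)$ is invertible whenever $\bigl||\arg\lambda|-\alpha\bigr|\geq C_0|\lambda|^{-1/m}$.

(b) Fix $\psi\in[-\pi,\pi]$ with $|\psi|\neq\alpha$, and $F\in\cG$. Then for large $r$,
$$\|L(re^{i\psi})^{-1}F\|\leq\exp(Cr^{(m+1)/m}).$$

(c) $\|L(re^{i\psi})^{-1}\|$ is $O(r)$ if $\psi=0$, and $O(r^{-2})$ if $\pi/2<|\psi|\leq\pi$.
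\end{proposition}

We begin with the deformation. Let $|z|=1$ and let $\varepsilon$ be small. Take
$$
0\leq\theta<\theta_*:=\frac{\pi}{2(m+1)},\qquad\delta:=\cos((m+1)\theta).
$$
Let $b$ be a smooth complex function supported in a fixed ball, with $\|b\|_{C^1}\leq C_1\varepsilon$. For $\zeta\in\C$, $|\zeta|<2$, define
$$
\Phi_\zeta(y)=\exp\bigl(\Re b(y)+\zeta(\theta+\Im b(y))\bigr)\,y .
$$
Thus $\Phi_i(y)=e^{i\theta+b(y)}y$. The Jacobian matrix is $\Phi'_\zeta=e^{\zeta\theta}A_\zeta$, where $A_\zeta=1+O(\varepsilon)$, and $A_\zeta=1$ outside the ball. Put $J_\zeta=\det A_\zeta$, and let $T_\zeta:\cB\to\cB^*$ be the operator of the form
$$
q_\zeta(u,v)=\int J_\zeta\Bigl(e^{-2\zeta\theta}h^2(A_\zeta^TA_\zeta)^{-1}\nabla u\cdot\nabla\bar v+(P^\varepsilon\circ\Phi_\zeta-z)^2u\bar v\Bigr)dy .
$$
It is holomorphic in $\zeta$. For real $\zeta$, the map $\Phi_\zeta$ is a diffeomorphism of $\R^d$, and
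\begin{equation}\label{chg}
L_r(z)u=f\iff T_\zeta(u\circ\Phi_\zeta)=f_\zeta:=J_\zeta\, f\circ\Phi_\zeta .
\end{equation}
We shall take $f(y)=F(r^{1/m}y)$ with $F\in\cG$. Since $\theta_*\leq\pi/6<\pi/4$, the function $f_\zeta\in L^2$ is then holomorphic in $\zeta$ near the segment $[0,i]$, and bounded there uniformly in $r$.

\begin{lemma}\label{deform}
There is $C_2$ such that, if $\delta\geq C_2\varepsilon$ and $T_i$ is injective, then $T_i$ and $L_r(z)$ are invertible. For $f$ as above we then have
$$
\|L_r(z)^{-1}f\|\leq e^{C_\theta/h}\Bigl(\|T_i^{-1}f_i\|+\sup_{0\leq\sigma\leq1}\|f_{i\sigma}\|\Bigr),
$$
where $C_\theta$ does not depend on $r$.
\end{lemma}

\noindent{\bf Proof.} Let $\zeta=i\sigma$, $0\leq\sigma\leq1$, and multiply $q_\zeta$ by $e^{-i(m-1)\sigma\theta}$. The matrix of the gradient term becomes $h^2e^{-i(m+1)\sigma\theta}(1+O(\varepsilon))$. The potential becomes $e^{i(m+1)\sigma\theta}P_m^2+O(\la y\ra^{2m-1})$. If $C_2$ is large, the real part of the integrand of $q_\zeta(u,u)$ is therefore at least
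\begin{equation}\label{gard}
c_\theta\bigl(|h\nabla u|^2+\la y\ra^{2m}|u|^2\bigr)-C_\theta|u|^2 .
\end{equation}
As $\cB$ is compactly embedded in $L^2$, the operator $T_\zeta$ is Fredholm of index $0$ on $[0,i]$, hence on a connected neighbourhood of $[0,i]$. So $T_i$ is invertible, and $T_\zeta^{-1}$ is meromorphic by the analytic Fredholm theorem. In particular $T_\zeta$ is invertible for some real $\zeta$, and \eqref{chg} shows that $L_r(z)$ is invertible.

Let $u=L_r(z)^{-1}f$ and $v_\zeta=T_\zeta^{-1}f_\zeta$. For real $\zeta$ we have $v_\zeta=u\circ\Phi_\zeta$, so that
\begin{equation}\label{transp}
\partial_\zeta v_\zeta=Y_\zeta\cdot\nabla v_\zeta,\qquad Y_\zeta=(\Phi_\zeta')^{-1}\partial_\zeta\Phi_\zeta=O(|y|).
\end{equation}
Both sides are meromorphic with values in $L^2_{\rm loc}$, so \eqref{transp} also holds for complex $\zeta$.

Suppose that $\zeta\in[0,i]$ is not a pole, and write $v=v_\zeta$. We test $T_\zeta v=f_\zeta$ against $\chi^2v$, where $\chi=\min(\la y\ra,n)$. By \eqref{gard},
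$$
\|\chi h\nabla v\|^2+\|\chi\la y\ra^mv\|^2\leq C_\theta\bigl(\|\chi v\|^2+h\|\chi h\nabla v\|\,\|v\|+\|f_\zeta\|\,\|\chi^2v\|\bigr).
$$
Now $\chi^2\leq\chi\la y\ra^m$, and $C_\theta\chi^2\leq\frac14\chi^2\la y\ra^{2m}+C'_\theta$ uniformly in $n$. Absorbing terms and letting $n\to\infty$, we get $\|\la y\ra h\nabla v\|\leq C_\theta(\|v\|+\|f_\zeta\|)$. With \eqref{transp} this gives
$$
\|\partial_\sigma v_{i\sigma}\|\leq C_\theta h^{-1}\bigl(\|v_{i\sigma}\|+\|f_{i\sigma}\|\bigr)
$$
except at finitely many poles. By Gronwall's lemma $\|v_{i\sigma}\|$ stays bounded near these points, so they are removable. Gronwall's lemma on $[0,1]$ then gives the estimate, because $\|v_0\|$ is comparable to $\|u\|$. \sq

\noindent{\bf Proof of Proposition \ref{res}.} By complex conjugation we may assume $0\leq\psi\leq\pi$. Let $z=e^{i\psi}$ and $\eta=|\psi-\alpha|$. We assume $\eta\geq C_0\varepsilon$ with $C_0$ large, which forces $\varepsilon$ to be small. The constants below do not depend on $\psi$ or $r$.

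\emph{First case: $\psi<\alpha$.} Take $\theta=\psi/m$. Then $\delta=\sin((m+1)\eta/m)\geq c\eta$. Put
$$
\tilde P(y)=e^{-im\theta}P^\varepsilon(e^{i\theta}y)=P_m(y)+\sum_{l\geq1}(\varepsilon e^{-i\theta})^lP_{m-l}(y).
$$
On the shell $\{\frac12\leq P_m\leq2\}$ we solve $\tilde P(e^ay)=P_m(y)$ for $a\in\C$. When $\varepsilon=0$, $a=0$ is a solution, and the derivative in $a$ is $mP_m(y)\neq0$. The implicit function theorem gives a smooth solution $a(y)$ with $\|a\|_{C^1}=O(\varepsilon)$. Let $b=\chi_0a$, where $\chi_0$ is a fixed real cut-off function supported inside the shell and equal to $1$ near $\{P_m=1\}$. Then, uniformly on $\R^d$,
$$
P^\varepsilon\circ\Phi_i-z=e^{im\theta}(P_m-1)(1+O(\varepsilon)).
$$
Indeed, there is no error where $\chi_0=1$, and elsewhere $|P_m-1|\geq c\la y\ra^m$. Consequently
\begin{align*}
\Re\bigl(e^{-i(m-1)\theta}q_i(u,u)\bigr)&\geq(\delta-C\varepsilon)\bigl(\|h\nabla u\|^2+\|(P_m-1)u\|^2\bigr)\\
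&\geq c\eta h^2\|u\|^2,
\end{align*}
since $-\triangle+(P_m-1)^2$ has a positive lowest eigenvalue.

\emph{Second case: $\psi>\alpha$.} Take $b=0$ and $\theta=\theta_*(1-\eta/\pi)$. Then $\delta=\sin(\eta/2)$ and
$$
e^{2i\theta}T_i=-h^2\triangle+W^2,\qquad W=e^{i\theta}\bigl(P^\varepsilon(e^{i\theta}y)-z\bigr).
$$
As $\alpha+\theta_*=\pi/2$, we have $-\cos(\psi+\theta)=\sin(\eta(1-\theta_*/\pi))\geq c\eta$. Hence
$$
\Re W=\delta P_m-\cos(\psi+\theta)+O(\varepsilon\la y\ra^m)\geq c\eta\la y\ra^m .
$$
Also $|\nabla W|\leq C\la y\ra^{m}$ and $h\leq\varepsilon^2\leq\eta^2/C_0^2$, so $h|\nabla W|\leq|W|\,\Re W$. Multiplying by $\bar u/W$ and integrating by parts, we get
\begin{align*}
\Re\int e^{2i\theta}\,T_iu\;\frac{\bar u}W&\geq\int\frac{\Re W}{|W|^2}|h\nabla u|^2+\Re W|u|^2-\frac{h|\nabla W|}{|W|^2}|h\nabla u|\,|u|\\
&\geq\frac12\int\Re W\,|u|^2 .
\end{align*}
Therefore $\|u\|\leq C\eta^{-2}\|T_iu\|$.

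In both cases $T_i$ is injective and Lemma \ref{deform} applies. This proves (a). For fixed $\psi$ the angle $\theta$ is fixed and $\|T_i^{-1}f_i\|=O(h^{-2})$, which proves (b).

If $\psi=0$, then $\theta=0$ and $b$ is real. So $\Phi_i$ is a real change of variables, and $\|L(r)^{-1}\|\leq Cr^{-2}h^{-2}\leq Cr$. If $\psi>\pi/2$ is fixed, the argument of the second case works with $\theta=0$ for large $r$, and gives $\|L_r(z)^{-1}\|=O(1)$. This proves (c). \sq

\begin{remark}\rm
If $P$ is homogeneous, then $b=0$ and the terms $O(\varepsilon)$ are absent. The proof then gives $\alpha\leq|\arg\lambda|\leq\alpha+C|\lambda|^{-(m+1)/(2m)}$ for the large eigenvalues.
\end{remark}

\section{A determinant and a trace formula}

Fix an integer $p>\rho$ and let $\Omega=\{|z|<2\}$. For $z\in\Omega$ and $r\geq1$, the real part of the form of $L_r(z)+5$ is at least $c\,H$, where $H=-h^2\triangle+1+|y|^{2m}$. Thus
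$$K_r(z)=5(L_r(z)+5)^{-1}$$
is the product of $H^{-1/2}$, a uniformly bounded operator, and $H^{-1/2}$. By \eqref{FK}, $\Tr e^{-sH}\leq Ch^{-d}s^{-\rho/2}e^{-s}$. Hence $\|K_r(z)\|_p^p\leq C\Tr H^{-p}\leq Cr^\rho$. We define
$$
D_r(z)={\det}_p(1-K_r(z)),\qquad U_r=r^{-\rho}\log|D_r| .
$$
Since $1-K_r=L_r(L_r+5)^{-1}$, the function $U_r$ is subharmonic in $\Omega$, with
\begin{equation}\label{riesz}
\frac1{2\pi}\triangle U_r=r^{-\rho}\sum_{\lambda\in\Sp[L]}\delta_{\lambda/r},\qquad U_r(\bar z)=U_r(z).
\end{equation}
From \eqref{detb} we get
\begin{equation}\label{upper}
|D_r(z)|\,\bigl(1+\|L_r(z)^{-1}\|\bigr)\leq\exp(Cr^\rho),\qquad z\in\Omega .
\end{equation}
For real $z$ we have $\log D_r(z)=\Tr\ell(L_r(z))$, where
$$
\ell(\mu)=\log\frac\mu{\mu+5}+\sum_{n=1}^{p-1}\frac1n\Bigl(\frac5{\mu+5}\Bigr)^n=-\int_0^\infty e^{-s\mu}\varphi(s)\frac{ds}s
$$
and $\varphi(s)=e^{-5s}\sum_{n\geq p}(5s)^n/n!$. Note that $0\leq\varphi(s)\leq\min(1,(5s)^p)$ and $\varphi(+\infty)=1$.

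\begin{proposition}\label{reallim}
For $-2<z<2$,
$$
\lim_{r\to\infty}U_r(z)=\Lambda(z):=(2\pi)^{-d}\iint\ell\bigl(|\xi|^2+(P_m(y)-z)^2\bigr)dy\,d\xi .
$$
As $r\to\infty$, the family $(U_r)$ is relatively compact in $L^1_{\rm loc}(\Omega)$.
\end{proposition}

\noindent{\bf Proof.} By the equality in \eqref{FK} and Fatou's lemma on one side, and the inequality in \eqref{FK} on the other,
$$
h^d\Tr e^{-sL_r(z)}\longrightarrow(4\pi s)^{-d/2}\int e^{-s(P_m-z)^2}dy .
$$
The left side is at most $C(s^{-d/2}+s^{-\rho/2})$ for all $s>0$ and $r\geq1$. This bound is integrable against $\varphi(s)ds/s$, so dominated convergence gives the limit, which is finite.

A sequence of subharmonic functions that is uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. With \eqref{upper}, this gives the compactness. \sq

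The next formula is a heat kernel version of the trace formula used in \cite{AR}. It is needed only for Theorem \ref{coef}.

\begin{proposition}\label{trace}
For real $z$ and every integer $k>\rho$,
$$
\sum_{\lambda\in\Sp[L]}(\lambda-z)^{-k}=\frac1{(k-1)!}\int_0^\infty\partial_z^k\Tr e^{-sL(z)}\,\frac{ds}s .
$$
\end{proposition}

\noindent{\bf Proof.} In \eqref{FK} the exponent is $-s$ times $\ov{P^2}-\ov P^2+(\ov P-z)^2$. Hence
$$
|\partial_z^k\Tr e^{-sL(z)}|\leq Cs^{k/2}\Tr e^{-s(-\triangle+(P-z)^2/2)} .
$$
This is $O(s^{(k-\rho)/2})$ at $0$ and exponentially small at infinity, so the integral converges absolutely.

By \eqref{riesz} and Proposition \ref{reallim}, $N(r)=O(r^\rho)$. The function
$$\log|D_r(w)|-\sum_{|\lambda|<r}\log|w-\lambda/r|$$
is harmonic in the unit disc, and its $L^1$ norm there is $O(r^\rho)$. So its derivatives of order $k$ are $O(r^\rho)$ for $|w|\leq\frac12$. Taking $w=z/r$, we obtain
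$$
\int_0^\infty\partial_z^k\Tr e^{-sL(z)}\,\varphi(r^2s)\frac{ds}s=(k-1)!\sum_{|\lambda|<r}(\lambda-z)^{-k}+O(r^{\rho-k}).
$$
It remains to let $r\to\infty$. \sq

\section{The density of eigenvalues}

We now prove Theorem \ref{main}(ii). The key point is that $\Lambda$ is the restriction to the real axis of the potential of a measure carried by the two rays $\Gamma=\{te^{\pm i\alpha},\ t\geq0\}$.

\begin{lemma}\label{pot}
There are $T>2$ and a harmonic function $\Psi$ in $\Omega$, even in $\Im z$, such that
$$
U(z):=c_P\sum_\pm\int_0^T\log|te^{\pm i\alpha}-z|\,d(t^\rho)+\Psi(z)
$$
coincides with $\Lambda$ on $]-2,2[$.
\end{lemma}

\noindent{\bf Proof.} We write $\equiv$ for equality on $]-2,2[$ modulo functions holomorphic in $\Omega$. Put $\mu=|\xi|^2+(P_m-z)^2$ and take $T$ large. On $\{P_m+|\xi|>T\}$, the function $\ell(\mu)$ is holomorphic in $z\in\Omega$ and is $O((P_m+|\xi|)^{-2p})$, which is integrable. On the complementary compact set, $\ell(\mu)-\log\mu$ is holomorphic in $z\in\Omega$, because $\Re\mu>-5$. Hence
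$$
\Lambda(z)\equiv2\Re\,(2\pi)^{-d}\iint_{P_m+|\xi|\leq T}\log(P_m+i|\xi|-z)\,dy\,d\xi .
$$
Write $P_m=t(1-v)$ and $|\xi|=tv$, so that $P_m+i|\xi|=t\omega_v$ with $\omega_v=1-v+iv$. By homogeneity, the image of $(2\pi)^{-d}dy\,d\xi$ is $c_P\,d(t^\rho)\,\beta(dv)$. Here $\beta$ is the probability measure on $]0,1[$ with density proportional to $(1-v)^{d/m-1}v^{d-1}$. We have
$$
\int_0^T\log(t\omega_v-z)\,d(t^\rho)=\omega_v^{-\rho}\int_{[0,T\omega_v]}\log(w-z)\,d(w^\rho).
$$
For real $z$ the integrand is holomorphic in $\Im w>0$. We may thus replace the path by $[0,Te^{i\alpha}]$ followed by $[Te^{i\alpha},T\omega_v]$. The second segment lies in $|w|\geq T/2$, so its contribution is holomorphic in $z\in\Omega$, uniformly in $v$. The first contributes
$$
\omega_v^{-\rho}e^{i\rho\alpha}\int_0^T\log(te^{i\alpha}-z)\,d(t^\rho).
$$
Euler's beta integral gives $\int(1-v+\zeta v)^{-\rho}\beta(dv)=\zeta^{-d}$ for $\zeta>0$, hence also for $\zeta=i$ by analytic continuation. Since $\rho\alpha=d\pi/2$,
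$$
e^{i\rho\alpha}\int\omega_v^{-\rho}\beta(dv)=i^d\,i^{-d}=1 .
$$
Thus $\Lambda(z)\equiv2c_P\int_0^T\log|te^{i\alpha}-z|\,d(t^\rho)$. We take for $\Psi$ the real part of the holomorphic error, symmetrized in $\Im z$. \sq

\noindent{\bf Proof of Theorem \ref{main}(ii).} Let $U_\infty$ be a limit in $L^1_{\rm loc}(\Omega)$ of a sequence $U_r$, $r\to\infty$. By Theorem \ref{main}(i), $U_r$ is harmonic near any given compact subset of $\Omega\setminus\Gamma$ when $r$ is large. So the convergence is locally uniform in $\Omega\setminus\Gamma$, and $U_\infty-U$ is harmonic there.

By Proposition \ref{reallim} and Lemma \ref{pot}, $U_\infty-U$ vanishes on $]-2,0[$ and on $]0,2[$. Its normal derivative also vanishes there, because it is even in $\Im z$. Each of the two components of $\Omega\setminus\Gamma$ contains one of these intervals. Uniqueness in the Cauchy problem gives $U_\infty=U$ in $\Omega\setminus\Gamma$, hence almost everywhere.

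It follows that $U_r\to U$ in $L^1_{\rm loc}(\Omega)$. The positive measures \eqref{riesz} therefore converge weakly in $\Omega$ to the measure equal to $c_P\,d(t^\rho)$ on each ray. This measure gives mass $2c_P$ to the unit disc and no mass to its boundary. Hence $r^{-\rho}N(r)\to2c_P$. \sq

\section{Completeness}

\begin{lemma}\label{PL}
Let $F(\lambda)$ be a finite sum of terms $\lambda^n\,\mathfrak l(L(\lambda)^{-1}f)$, where $n\geq0$, $f\in\cG$ and $\mathfrak l$ is a continuous linear form on $\cB$. If $F$ has no pole in $\Im\lambda>0$, it is polynomially bounded in $\Im\lambda\geq0$. The same holds for the lower half-plane.
\end{lemma}

\noindent{\bf Proof.} By \eqref{apriori}, bounds for $L(\lambda)^{-1}f$ in $L^2$ give bounds for $F$, up to a power of $|\lambda|$. Let $|z_0|=1$ and $\Im z_0\geq0$. Since $\alpha\geq\pi/3$, Theorem \ref{main}(i) shows that $F(rz)$ is holomorphic in $|z-z_0|<\frac12$ for large $r$. In this disc,
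$$\log|F(rz)|\leq Cr^\rho-r^\rho U_r(z)$$
by \eqref{upper}. The sub-mean value inequality and Proposition \ref{reallim} give $\log|F(rz_0)|\leq Cr^\rho$. So $F$ has order at most $\rho$ in the half-plane.

Cut the half-plane into sectors of angle less than $\pi/\rho$, using rays different from $\arg\lambda=\alpha$. On these rays $|F|\leq\exp(C|\lambda|^{(m+1)/m})$ for large $|\lambda|$, by Proposition \ref{res}(b). By the Phragm\'en--Lindel\"of principle, $F$ has order at most $(m+1)/m\leq3/2$ in each sector.

Now cut the half-plane along the single ray $\arg\lambda=3\pi/5$. The two sectors have angle less than $2\pi/3$, and $F$ is polynomially bounded on their sides by Proposition \ref{res}(c). A second application of the principle ends the proof. \sq

\noindent{\bf Proof of Theorem \ref{main}(iii).} Let $g\in L^2$ be orthogonal to the generalized eigenfunctions with $\Im\lambda>0$. For every $f\in L^2$, the function $F_f(\lambda)=\la L(\lambda)^{-1}f,g\ra$ has no pole in $\Im\lambda\geq0$. By Proposition \ref{res}(c),
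\begin{equation}\label{lin}
|F_f(\lambda)|\leq C|\lambda+i|\,\|f\|\,\|g\|
\end{equation}
for real $\lambda$. If $f\in\cG$, Lemma \ref{PL} and the Phragm\'en--Lindel\"of principle extend \eqref{lin} to $\Im\lambda\geq0$, with the same $C$. By density, \eqref{lin} holds there for all $f\in L^2$.

Take $f=g$. As $F_g(\bar\lambda)$ is the conjugate of $F_g(\lambda)$, the function $F_g$ is entire, and it is a polynomial by \eqref{lin}. It tends to $0$ as $\lambda\to-\infty$, so it vanishes. Hence $\la L_0^{-1}g,g\ra=0$ and $g=0$.

Next let $\mathbf g\in\cB\times L^2$ be orthogonal to all root vectors of $\cA_L$. For $\mathbf f=(f_0,f_1)\in\cG^2$, we have $(\cA_L-\lambda)^{-1}\mathbf f=(u,v)$ with
$$
u=-L(\lambda)^{-1}(f_1+L_1f_0+\lambda f_0),\qquad v=\lambda u+f_0=L(\lambda)^{-1}(L_0f_0-\lambda f_1).
$$
The function $\la(\cA_L-\lambda)^{-1}\mathbf f,\mathbf g\ra$ is entire, so it is a polynomial by Lemma \ref{PL}. As $\lambda\to-\infty$, Proposition \ref{res}(c) and \eqref{apriori} give $\|v\|=O(|\lambda|^{-1})$ and $\|v\|_\cB=O(1)$. Hence $\|u\|_\cB=O(|\lambda|^{-1})$, and the polynomial is zero. So $\mathbf g$ is orthogonal to $\cA_L^{-1}\cG^2$. This space is dense, and therefore $\mathbf g=0$. \sq

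\section{The $(4j-1)$-$d$ and $(4j-3)$-$d$ cases}

In this section we prove Theorem \ref{coef}. Here $d$ is odd, $h>0$ is a free parameter, and $f(\lambda)=(\lambda+t)^{-k}$. We put $g=-f'$. We denote by $\ov P$ the mean and by $\cV=\ov{P^2}-\ov P^2$ the variance of $P(x+h\sqrt{2s}\,X(v))$ with respect to $v$.

\begin{lemma}\label{formal}
The expansion \eqref{exp} holds, and $C_{2j}^{(d)}(f)$ is $\sqrt\pi(4\pi)^{-d/2}$ times the coefficient of $h^{2j}s^{(d+1)/2}$ in the formal series
\begin{equation}\label{series}
\int\E\Bigl[e^{-s\cV}\sum_{i\geq0}\frac{g^{(2i)}(\ov P)}{i!\,(4s)^i}\Bigr]dx .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We apply Proposition \ref{trace} to the polynomial $P(hx)$, at $z=-t$, and insert \eqref{FK}. The integrand is $\partial_z^k(e^{-s\cV}e^{-s(\ov P-z)^2})$, and we use Taylor's formula in $h$.

We have $P+t\geq c\la x\ra^m$, so every derivative of $P$ is $O(P+t)$. Hence the $n$-th derivative in $h$ of the integrand is at most
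$$
Cs^{k/2}(\sqrt s\,\|X\|_\infty)^n\exp\bigl(-\tfrac s2\,\ov{(P+t)^2}\bigr).
$$
By Jensen's inequality, the integral in $x$ of this bound has expectation $O(s^{k/2-d/(2m)}e^{-cs})$, uniformly in $h$. This is integrable against $s^{-d/2-1}ds$, since $k>\rho$. So we may expand term by term.

Odd powers of $h$ have zero expectation. The other terms have the form $h^{2j}s^ac(x)\,\partial_z^k\partial_W^le^{-sW^2}$, where $W=P(x)-z>0$ and $a\geq0$ is an integer. Moreover
$$
\int_0^\infty s^{a-d/2-1}\partial_z^k\partial_W^le^{-sW^2}ds=\Gamma(a-\tfrac d2)\,\partial_z^k\partial_W^lW^{d-2a},
$$
first for $a>d/2$, then for all our $a$ by analytic continuation. If $a<d/2$ this vanishes, as $W^{d-2a}$ is a polynomial of degree less than $k$. If $a=\frac{d+1}2+i$ with $i\geq0$, we use
$$
\Gamma(i+\tfrac12)W^{-1-2i}=\frac{\sqrt\pi}{i!\,4^i}\,\partial_W^{2i}W^{-1},\qquad\partial_z^kW^{-1}=(k-1)!\,g(P).
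$$
The result is $(k-1)!\sqrt\pi\,g^{(2i+l)}(P)/(i!\,4^i)$, as claimed. \sq

Substitute $s=\sigma/h$. Then \eqref{series} becomes $\mathcal T_0(\sigma)+h\mathcal T_1(\sigma)+\cdots$. For $d=4j-1$ we need the coefficient of $\sigma^{2j}$ in $\mathcal T_0$. For $d=4j-3$ we need the coefficient of $\sigma^{2j-1}$ in $\mathcal T_1$.

Put $B=|\nabla P|$ and $u=\sigma B$. Outside the null set $\{B=0\}$, let $\bn=\nabla P/B$ and $X_\bn=X\cdot\bn$. With $M=D^2P(X,X)$, Taylor's formula gives $\ov P=P+h\sigma\ov M+\cdots$ and
\begin{align*}
s\cV={}&2u^2\,\ov{X_\bn^2}+(8h\sigma^3)^{1/2}u\,\ov{X_\bn M}\\
&+h\sigma^3\Bigl(\ov{M^2}-\ov M^2+\tfrac43B\,\ov{X_\bn D^3P(X,X,X)}\Bigr)+O(h^{3/2}).
\end{align*}
Diagonalizing by Fourier series, we find
$$
\E\, e^{-2u^2\ov{X_\bn^2}}=\Xi(u):=\frac u{\sinh u}=\sum_{j\geq0}\gamma_ju^{2j},
$$
where
\begin{equation}\label{gam}
\gamma_j=\frac{2(-1)^j}{\pi^{2j}}\sum_{l\geq1}\frac{(-1)^{l-1}}{l^{2j}}\qquad(j\geq1).
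\end{equation}

\subsection{The case $d=4j-1$}

We have $\mathcal T_0=\int g(P)\,\Xi(\sigma B)\,dx$. Hence
$$
C_{2j}^{(4j-1)}(f)=-\sqrt\pi(4\pi)^{-d/2}\,\gamma_j\int f'(P)|\nabla P|^{2j}dx ,
$$
which has the sign of $(-1)^j$.

\subsection{The case $d=4j-3$}

After normalization, the weight $e^{-2u^2\ov{X_\bn^2}}$ leaves $X$ Gaussian. The components orthogonal to $\bn$ are unchanged, and $X_\bn$ now has covariance
$$K(v)=\sum_{l\neq0}\frac{e^{2i\pi lv}}{(2\pi l)^2+4u^2}.$$
Put $K_0=K(0)$ and $G_0=G(0)=\frac1{12}$. In the splitting $\R\bn\oplus\bn^\perp$ we write
$$
D^2P=\begin{pmatrix}\nu&w^T\\w&S\end{pmatrix},\qquad\tau=\operatorname{tr}S,\qquad|S|^2=\operatorname{tr}S^2 .
$$
Since $\partial_\bn\bn=w/B$, we have $D^3P(\bn,\bn,\bn)=\partial_\bn\nu-2|w|^2/B$. The trace of $D^3P(\bn,\cdot,\cdot)$ on $\bn^\perp$ is $\partial_\bn\tau+2|w|^2/B$.

We apply Wick's theorem. As $\ov X=0$, contractions inside $\ov{X_\bn M}$ contribute nothing, and the expectation of its square is $6\nu^2\ov{K^3}+8|w|^2\ov{K^2G}+2|S|^2\ov{KG^2}$. We obtain
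\begin{align}\label{T1}
\mathcal T_1=\int\Xi(u)\Bigl\{&\frac{g''(P)}{4\sigma}+\sigma g'(P)(K_0\nu+G_0\tau)\nonumber\\
&+\sigma^3g(P)\bigl(A_1\nu^2+A_2|w|^2+A_3|S|^2\bigr)\\
&-4\sigma^3g(P)BK_0(K_0\partial_\bn\nu+G_0\partial_\bn\tau)\Bigr\}dx,\nonumber
\end{align}
where
\begin{align*}
A_1&=2\ov{K^2}-2K_0^2+24u^2\ov{K^3},\\
A_2&=4\ov{KG}-4K_0G_0+32u^2\ov{K^2G}-8K_0(G_0-K_0),\\
A_3&=2\ov{G^2}-2G_0^2+8u^2\ov{KG^2}.
\end{align*}
For $j=1$, the coefficient of $\sigma$ is
$$\int\Bigl(-\frac1{24}g''(P)B^2+\frac1{12}g'(P)\triangle P\Bigr)dx=-\frac18\int g''(P)B^2dx<0 .$$

From now on $j\geq2$. Put $J=2j$, $n=J-1$ and $\kappa=-\gamma_{j-1}/\gamma_j$. The coefficient of $\sigma^{J-1}$ in \eqref{T1} is linear in $g$, and
$$g(P)=\frac1{(k-1)!}\int_0^\infty\beta^ke^{-\beta t}e^{-\beta P}d\beta.$$
So it suffices to treat $g(P)=e^{-\beta P}$, $\beta>0$. Put
$$
\omega=-\beta B^2,\qquad\la F\ra=\int F\,B^{J-4}e^{-\beta P}dx .
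$$
By the Appendix, the coefficient equals $\gamma_jI$, with
\begin{align}\label{I0}
I=\Bigl\la\frac{\omega^2}4-\omega\Bigl(\frac J4\nu+\frac\kappa{12}\tau\Bigr)&+a_1\nu^2+a_2|w|^2+a_3|S|^2\nonumber\\
&-4B(b_1\partial_\bn\nu+b_2\partial_\bn\tau)\Bigr\ra
\end{align}
and
\begin{gather}
a_1=\frac{J(5-J)-\kappa}8,\qquad a_2=\frac{J(7J-15)}{32}-\kappa\Bigl(\frac J6-\frac{11}{32}\Bigr),\nonumber\\
a_3=\frac{3J}4-\frac{J+1}{12}\kappa,\qquad b_1=\frac{J(J+1)-\kappa}{32},\qquad b_2=\frac{J-2}{48}\kappa .\label{ab}
\end{gather}
We must show that $I>0$. We integrate the divergence of $B^{J-4}e^{-\beta P}Y$ for the locally Lipschitz fields
$$Y=\nu\nabla P,\quad\tau\nabla P,\quad\omega\nabla P,\quad(\triangle P-D^2P)\nabla P.$$
With $\Sigma=\omega+n\nu+\tau$, this gives
\begin{gather}
\la B\partial_\bn F\ra=-\la F(\omega+(J-3)\nu+\tau)\ra\qquad(F=\nu,\tau),\label{i1}\\
\la\omega\Sigma\ra=0,\label{i2}\\
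\la\omega\tau+\tau^2-|S|^2+(J-2)(\nu\tau-|w|^2)\ra=0 .\label{i3}
\end{gather}
Let $\mu=\frac J8-\frac\kappa{8n}$. Inserting \eqref{i1} in \eqref{I0}, we get
\begin{align*}
I=\Bigl\la&\frac{\omega^2}4+n\mu\,\omega\nu+\frac{J-3}{12}\kappa\,\omega\tau+(J-2)n\mu\,\nu^2+\frac{J-2}{12}\kappa\,\tau^2\\
&+\Bigl(n\mu+\frac J4+\frac{(J-2)(J-3)}{12}\kappa\Bigr)\nu\tau+a_2|w|^2+a_3|S|^2\Bigr\ra .
\end{align*}
We subtract $\frac{J-3}{12}\kappa-\mu$ times \eqref{i3} and add $\mu$ times \eqref{i2}. The result is
\begin{equation}\label{I1}
I=\Bigl\la\mu\Sigma^2+\frac{\omega^2}4-n\mu\nu^2+\Bigl(\frac J4-\mu\Bigr)\nu\tau+\frac\kappa{12}\tau^2+a_2'|w|^2+a_3'|S|^2\Bigr\ra,
\end{equation}
where
$$a_2'=a_2+(J-2)\Bigl(\frac{J-3}{12}\kappa-\mu\Bigr),\qquad a_3'=\frac{3J}4-\frac\kappa3-\mu .$$

If $J=4$, then $\kappa=\frac{60}7$, $\mu=\frac17$ and $a_2'=a_3'=0$. Subtracting $\frac27$ times \eqref{i2}, we find
$$I=\Bigl\la\frac67(\triangle P)^2+\frac3{28}\omega^2\Bigr\ra>0 .$$

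If $J\geq6$, then \eqref{gam} gives $9.25<\frac{15}{16}\pi^2<\kappa<\pi^2<10$. Hence $\frac12<\mu<\frac J8$, and
$$
a_3'>\frac{5J}8-\frac{10}3>0,\qquad a_2'>\frac{J(3J-7)}{32}+\kappa\Bigl(\frac{(J-1)(J-6)}{12}+\frac{11}{32}\Bigr)>0 .
$$
By \eqref{i2}, $\la\omega^2\ra=\la(n\nu+\tau)^2-\Sigma^2\ra$. So \eqref{I1} yields
$$
I\geq\bigl\la(\mu-\tfrac14)\Sigma^2+c_1(n\nu)^2+c_2(n\nu)\tau+c_3\tau^2\bigr\ra .
$$
Since $n\geq5$, the coefficients satisfy
\begin{gather*}
c_1=\frac18-\frac{n-\kappa}{8n^2}\geq\frac18-\frac1{32\kappa}>0.121,\\
0<c_2=\frac58+\frac{n+\kappa}{8n^2}<0.7,\qquad c_3=\frac14+\frac\kappa{12}>1.02 .
\end{gather*}
Thus $c_2^2<0.49<4c_1c_3$, and the quadratic form in $(\Sigma,\nu,\tau)$ is positive definite. These three functions cannot all vanish identically, because $\omega\not\equiv0$. Hence $I>0$, and Theorem \ref{coef} is proved. \sq

\begin{remark}\rm
For $d=5$ the proof gives
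$$
C_4^{(5)}(f)=-\frac1{15360\,\pi^2}\int_{\R^5}\bigl(8f'(P)(\triangle P)^2+f'''(P)|\nabla P|^4\bigr)dx .
$$
For $d=1,3$ our values of $C_2^{(d)}(f)$ agree with those of \cite{AR} up to an overall sign. For $d=5,7$ our expressions differ from the ones printed there, which we do not use.
\end{remark}

\section{Appendix}

We justify \eqref{I0} and \eqref{ab}. Put $c=u\coth u$ and $Q=1+4u^2K$. Then $Q(v)=\Xi(u)\cosh(u(1-2v))$ on $[0,1]$. So $K_0=(c-1)/(4u^2)$, and $\Xi^2=c^2-u^2$. Elementary integrations give
\begin{gather*}
\ov Q=1,\qquad\ov{Q^2}=\frac{\Xi^2+c}2,\qquad\ov{Q^3}=\Xi^2+\frac{u^2}3,\qquad\ov{QG}=G_0-K_0,\\
2\ov{Q^2G}=cG_0-\frac{c^2+u^2-c}{16u^2},\qquad\ov{QG^2}=G_0^2+\frac{3(G_0-K_0)}{2u^2}-\frac{K_0}6 .
\end{gather*}
Therefore
\begin{align*}
A_1&=\frac{3\ov{Q^3}-8\ov{Q^2}+5}{8u^4}-2K_0^2=\frac{u^2+2-c-c^2}{4u^4},\\
A_2&=\frac{2\ov{Q^2G}-3\ov{QG}}{u^2}-12K_0G_0+8K_0^2=\frac{7c^2-3c-4}{16u^4}-\frac{8c+3}{48u^2},\\
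A_3&=2\ov{QG^2}-2G_0^2=\frac{4-c}{12u^2}-\frac{3(c-1)}{4u^4}.
\end{align*}
With $\vartheta=u\partial_u$ we have $c\,\Xi=(1-\vartheta)\Xi$ and $2c^2\Xi=u^2\Xi+(1-\vartheta)(2-\vartheta)\Xi$. The coefficients of $u^J$, divided by $\gamma_j$, are thus as follows:
$$
\begin{array}{|c|c|c|c|c|}
\hline
\Xi&c\,\Xi&c^2\Xi&u^2\Xi&u^2c\,\Xi\\ \hline
1&1-J&\frac12\bigl((J-1)(J-2)-\kappa\bigr)&-\kappa&(J-3)\kappa\\ \hline
\end{array}
$$
It follows that the coefficients of $u^{J-2}$ in $\Xi K_0$ and $\Xi G_0$ are $-\gamma_jJ/4$ and $-\gamma_j\kappa/12$. The coefficients of $u^{J-4}$ in $\Xi A_1$, $\Xi A_2$, $\Xi A_3$, $\Xi K_0^2$ and $\Xi K_0G_0$ are $\gamma_j$ times the numbers $a_1$, $a_2$, $a_3$, $b_1$ and $b_2$ of \eqref{ab}. Inserting these values in \eqref{T1} gives \eqref{I0}.

\begin{thebibliography}{99}
\bibitem{AJMR} F. Aboud, F. Jauberteau, G. Moebs, D. Robert, Numerical approaches for some nonlinear eigenvalue problems, arXiv:1608.06182.
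\bibitem{AR} F. Aboud, D. Robert, Asymptotic expansion for nonlinear eigenvalue problems, arXiv:0903.0919.
\bibitem{AC} J. Aguilar, J.-M. Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, Comm. Math. Phys. 22 (1971), 269--279.
\bibitem{CHL} S. Chanillo, B. Helffer, A. Laptev, Nonlinear eigenvalues and analytic hypoellipticity, J. Funct. Anal. 209 (2004), 425--443.
\bibitem{Ch} M. Christ, Analytic hypoellipticity, representations of nilpotent groups, and a nonlinear eigenvalue problem, Duke Math. J. 72 (1993), 595--639.
\bibitem{DS} N. Dunford, J. T. Schwartz, \emph{Linear Operators, Part II}, Interscience, 1963.
\bibitem{GS} I. Gohberg, E. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. 13 (1971), 603--625.
\bibitem{HS} M. Hager, J. Sj\"ostrand, Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators, Math. Ann. 342 (2008), 177--243.
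\bibitem{HRW} B. Helffer, D. Robert, X. P. Wang, Semiclassical analysis of a nonlinear eigenvalue problem and non analytic hypoellipticity, arXiv:math/0304201.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Hu} W. Hunziker, Distortion analyticity and molecular resonance curves, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.
\bibitem{Ma} A. S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}, Transl. Math. Monographs 71, A.M.S., 1988.
\bibitem{PR} Pham The Lai, D. Robert, Sur un probl\`eme aux valeurs propres non lin\'eaire, Israel J. Math. 36 (1980), 169--186.
\bibitem{Ro} D. Robert, Non linear eigenvalue problems, arXiv:math-ph/0412015.
\bibitem{Sc} C. Schubert, Perturbative quantum field theory in the string-inspired formalism, Phys. Rep. 355 (2001), 73--234.
\bibitem{Si} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.
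\bibitem{Yu} C.-C. Yu, Nonlinear eigenvalues and analytic-hypoellipticity, Mem. Amer. Math. Soc. 134 (1998), no. 636.
\end{thebibliography}

\end{document}
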